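# Local Casimir-Lifshitz pressure and stable levitation in cavities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the electromagnetic Casimir-Lifshitz interaction between a body and the wall of a fluid-filled cavity that contains it. Romaniega showed that the mean pressure on a spherical nonmagnetic wall has the Dzyaloshinskii-Lifshitz-Pitaevskii sign. We prove that this rule holds locally, on magnetodielectric walls of any smooth shape. We then prove that it also gives the sign of the Laplacian of the energy with respect to the position of the body in the repulsive case, which the Casimir version of Earnshaw's theorem leaves undecided. For a spherically symmetric wall this holds for every inner body and every contrast. For arbitrary shapes it holds when a product of two Fresnel coefficients is at most $3-2\sqrt2$, a constant that is optimal if nonlocal responses are admitted. It follows that the force between two dielectric spheres, nested or not, obeys the rule at every separation and temperature.

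## I. Introduction

Two slabs facing each other across a fluid attract or repel according to the Dzyaloshinskii-Lifshitz-Pitaevskii (DLP) rule [1],

$$
\operatorname{sgn}F_{\rm int}=-s,\qquad s\equiv\operatorname{sgn}[(\varepsilon_1-\varepsilon_M)(\varepsilon_2-\varepsilon_M)],\tag{1}
$$

where $\varepsilon_M$ is the permittivity of the fluid. The repulsive case $s=-1$ has been observed with gold and silica in bromobenzene [2].

Little of this rule is known to survive in other geometries. Mirror images attract [3,4]. For $s=+1$, Rahi, Kardar and Emig proved that the Laplacian of the energy with respect to the position of a body is negative, which excludes stable equilibrium [5]. For $s=-1$ they found terms of both signs, and observed only that the destabilizing one is typically smaller. Stable suspension has been established in particular cases: numerically for cylinders [8], and for spherical cavities by a small-body expansion and by numerical evaluation near the centre [9]. Romaniega determined the sign of the mean interaction pressure on a sphere inside a cavity [6] and on a spherical nonmagnetic cavity wall [7]. The main result of [7] is

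$$
\operatorname{sgn}E_{\rm int}=\operatorname{sgn}\langle p_{\rm int}\rangle=-s.\tag{2}
$$

In this paper we strengthen Eq. (2) in two ways. First, we remove the average, the spherical shape and the restriction to nonmagnetic walls. The local pressure $p_{\rm int}(\mathbf x)$ never has the sign $s$, and it does not vanish on any open piece of the wall.

Second, and this is our main result, we prove that

$$
\operatorname{sgn}\nabla_{\mathbf d}^2E_{\rm int}=-s\tag{3}
$$

also holds for $s=-1$, where $\mathbf d$ is the displacement of the inner body. Any one of the following conditions is sufficient:

- **(a)** The wall is spherically symmetric. Its radial profile, the inner body and the contrasts are arbitrary.
- **(b)** The contrasts satisfy the bound (14) below. Both shapes are arbitrary.
- **(c)** The body of lower permittivity is nonmagnetic and fits in a ball that does not meet the other body. The contrasts are arbitrary.

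Equation (3) turns the rule for the pressure into a rule for the net force. In particular, a sphere in a spherical cavity with $s=-1$ is pushed towards the centre from every position.

The paper is organized as follows. In Sec. II we set up the transition operators and bound the round-trip operator. In Sec. III we derive inequalities for the inside scattering amplitudes of a spherical wall. The local pressure is treated in Sec. IV, and Eq. (3) is proved in Sec. V for conditions (a) and (b). Section VI covers condition (c), exterior spheres and finite temperature, and Sec. VII concludes. The Appendix shows that (b) is optimal.

We set $\hbar=c=\varepsilon_0=\mu_0=1$. All proofs are carried out at a fixed imaginary frequency $\omega=ik$, $k>0$. As in [5,7], the conditions on the materials are imposed at every frequency, and we assume that the frequency integral converges and can be differentiated under the integral sign.

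## II. Interaction energy

Body 1 is compact and lies at a positive distance from body 2. The medium is homogeneous and isotropic. We write $\kappa=k\sqrt{\varepsilon_M\mu_M}$, $\hat\varepsilon=\varepsilon/\varepsilon_M$ and $\hat\mu=\mu/\mu_M$. At each frequency the responses are real, symmetric, bounded and bounded below by a positive constant. Unless stated otherwise, they may be anisotropic, or nonlocal within each body.

It is convenient to use six-component fields $\Psi=(\mathbf E,\mathbf B)\in L^2(\mathbb R^3)^6$ and a projection operator, as in the theory of composites [16]. Let $\mathbb G$ be the orthogonal projection onto the subspace $\mathcal H$ on which $\mathbf B=\kappa^{-1}\nabla\times\mathbf E$. With $\mathbb D\mathbf E\equiv(\mathbf E,\kappa^{-1}\nabla\times\mathbf E)$, we have

$$
\mathbb G=\kappa^2\,\mathbb D(\nabla\times\nabla\times+\kappa^2)^{-1}\mathbb D^\dagger .
$$

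Away from the diagonal, its kernel is smooth, decays exponentially and solves $\nabla^2\mathbb G=\kappa^2\mathbb G$. Each body is described by

$$
\mathbb V_i=\operatorname{diag}(\hat\varepsilon_i-1,\ \hat\mu_i^{-1}-1),\qquad \mathbb T_i=\mathbb V_i(1+\mathbb G\mathbb V_i)^{-1}=(1+\mathbb V_i\mathbb G)^{-1}\mathbb V_i .
$$

The usual potential is $\kappa^2\mathbb D^\dagger\mathbb V_i\mathbb D$, so the $TGTG$ formula [10,11] keeps its form:

$$
E_{\rm int}=\frac1{2\pi}\int_0^\infty f\,dk,\qquad f=\log\det(1-\mathbb T_1\mathbb G_{12}\mathbb T_2\mathbb G_{21}).\tag{4}
$$

Here $\mathbb G_{12}$ is the block of $\mathbb G$ between the two bodies. This block and its derivatives with respect to $\mathbf d$ are Hilbert-Schmidt operators. We denote their norm by $\|\cdot\|_2$.

The transition operator obeys the variational principle

$$
\langle\psi,\mathbb T_i\psi\rangle=\min_{\phi\in\mathcal H}\left[\|\phi\|^2+\langle\psi+\phi,\mathbb V_i(\psi+\phi)\rangle\right].\tag{5}
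$$

Indeed, the functional is strictly convex, and it is stationary when $\psi+\phi=(1+\mathbb G\mathbb V_i)^{-1}\psi$. Hence $\mathbb T_i$ increases with $\mathbb V_i$. Related monotonicity arguments have been used to bound Casimir-Polder forces [12].

Following [5], a body belongs to the class $s_i=\pm1$ if $s_i\mathbb V_i\ge0$. Thus $s_i=+1$ means $\hat\varepsilon_i\ge1\ge\hat\mu_i$, and $s_i=-1$ means the reverse. We put $s=s_1s_2$, which agrees with Eq. (1). By Eq. (5), $|\mathbb T_i|=s_i\mathbb T_i$, so

$$
f=\operatorname{Tr}\log(1-s\mathbb M),\qquad \mathbb M=\mathbb N\mathbb N^\dagger,\qquad \mathbb N=|\mathbb T_1|^{1/2}\mathbb G_{12}|\mathbb T_2|^{1/2}.\tag{6}
$$

Strict inequalities require $\mathbb M\ne0$. This holds if each body contains a ball on which $\hat\varepsilon_i$ is local and bounded away from 1, as we assume outside the Appendix. The reason is that $\ker\mathbb T_i=\ker\mathbb V_i$, so the closure of the range of $|\mathbb T_i|^{1/2}$ contains every electric source in that ball.

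On $\mathcal H$, with $\mathbb X_i=\mathbb G\mathbb V_i\mathbb G$, we have $\mathbb G\mathbb T_i\mathbb G=\mathbb X_i(1+\mathbb X_i)^{-1}$. For a body of positive class it follows that

$$
\mathbb T_i^{1/2}\,\mathbb G\,\mathbb T_i^{1/2}\le1.\tag{7}
$$

It also follows that

$$
1-\mathbb G\mathbb T_1\mathbb G\mathbb T_2\mathbb G=(1+\mathbb X_1)^{-1}(1+\mathbb X_1+\mathbb X_2)(1+\mathbb X_2)^{-1}
$$

is invertible, and remains so when $\mathbb V_2$ is scaled down to zero. By continuity, $1-s\mathbb M>0$.

We shall use electric-magnetic duality. The unitary map $\mathbb J(\mathbf E,\mathbf B)=(-\mathbf B,\mathbf E)$ sends $\mathcal H$ onto its orthogonal complement, so $\mathbb J^\dagger\mathbb G\mathbb J=1-\mathbb G$. Exchanging $\hat\varepsilon$ and $\hat\mu$ replaces $\mathbb L=1+\mathbb V$ by $\mathbb J\mathbb L^{-1}\mathbb J^\dagger$. Since $\mathbb T=(\mathbb L-1)(1-\mathbb G+\mathbb G\mathbb L)^{-1}$, it replaces $\mathbb T$ by $-\mathbb J\mathbb T\mathbb J^\dagger$. The exchange therefore reverses both classes and leaves the spectrum of $\mathbb M$ unchanged.

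The size of $\mathbb M$ will be essential. It is stated in [6,7] that its eigenvalues lie in $[0,1)$. This is correct for $s=+1$ but not for $s=-1$, although the sign results of those papers are unaffected. For homogeneous concentric spheres of radii $r_1<r_0$ and $s=-1$, the static eigenvalues are [6,17]

$$
\frac{\ell(\ell+1)(\hat\varepsilon_1-1)(1-\hat\varepsilon_2)}{(\ell\hat\varepsilon_1+\ell+1)\,[\ell+(\ell+1)\hat\varepsilon_2]}\left(\frac{r_1}{r_0}\right)^{2\ell+1}.
$$

For $\ell=1$ these can approach 2.

To obtain a valid bound for $s=-1$, label the bodies by their class and suppose that

$$
0\le\mathbb V_+\le\alpha-1,\qquad \beta-1\le\mathbb V_-\le0 .
$$

Let $\mathbb P$ be the indicator function of the positive body, and let $\mathbb Q=\mathbb G\mathbb P\mathbb G$, so that $0\le\mathbb Q\le1$. Because the bodies are disjoint, monotonicity gives, on $\mathcal H$,

$$
\mathbb G\mathbb T_+\mathbb G\le\frac{(\alpha-1)\mathbb Q}{1+(\alpha-1)\mathbb Q},\qquad
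\mathbb G|\mathbb T_-|\mathbb G\le\frac{(1-\beta)(1-\mathbb Q)}{1-(1-\beta)(1-\mathbb Q)} .
$$

By polar decomposition, $\|\mathbb M\|=\|(\mathbb G\mathbb T_+\mathbb G)^{1/2}(\mathbb G|\mathbb T_-|\mathbb G)^{1/2}\|^2$, and this increases with each of the two operators. Their upper bounds commute. Writing the spectral parameter of $\mathbb Q$ as $t/(1+t)$, we obtain

$$
\|\mathbb M\|\le\max_{t>0}\frac{(\alpha-1)(1-\beta)\,t}{(1+\alpha t)(t+\beta)}=\frac{(\alpha-1)(1-\beta)}{(1+\sqrt{\alpha\beta})^2}=\frac{4\rho}{(1-\rho)^2},\tag{8}
$$

where

$$
\rho\equiv\frac{\sqrt\alpha-1}{\sqrt\alpha+1}\cdot\frac{1-\sqrt\beta}{1+\sqrt\beta}.
$$

For homogeneous nonmagnetic bodies, $\rho$ is the modulus of the product of the two Fresnel coefficients at normal incidence.

## III. Inside scattering

In this section body 2 is spherically symmetric and of negative class. It has local scalar responses $\hat\varepsilon(r)\le1\le\hat\mu(r)$, both equal to 1 for $r<r_0$. We measure lengths in units of $\kappa^{-1}$.

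Let $\mathcal I_\ell=ri_\ell(r)$ and $\mathcal K_\ell=rk_\ell(r)$ be the modified Riccati-Bessel functions, with unit Wronskian. At $r=r_0$ we define

$$
\gamma_\ell=\mathcal K_\ell/\mathcal I_\ell,\qquad P_\ell=-\mathcal K_\ell'/\mathcal K_\ell,\qquad Q_\ell=\mathcal I_\ell'/\mathcal I_\ell .
$$

The numbers $P_\ell$ and $Q_\ell$ are the minima of $\int(u'^2+W_\ell u^2)\,dr$ over $(r_0,\infty)$ and $(0,r_0)$, respectively. Here $W_\ell=1+\ell(\ell+1)/r^2$ and $u(r_0)=1$, with $u(0)=0$ in the second case. Both increase with $\ell$. Comparison with the constant $W_\ell(r_0)$ gives $P_\ell\le\sqrt{W_\ell(r_0)}\le Q_\ell$.

With $\nu=(\ell+1)/r_0$, the Bessel recurrences read

$$
\frac{\mathcal K_{\ell+1}}{\mathcal K_\ell}=P_\ell+\nu=\frac1{P_{\ell+1}-\nu},\qquad
\frac{\mathcal I_\ell}{\mathcal I_{\ell+1}}=Q_{\ell+1}+\nu=\frac1{Q_\ell-\nu}.
$$

Together with monotonicity in $\ell$, they yield the classical bounds $Q_\ell^2\le1+\nu^2\le P_{\ell+1}^2$. They also show that $\gamma_{\ell+1}/\gamma_\ell=(P_\ell+\nu)(Q_{\ell+1}+\nu)$ exceeds 1 and increases with $\ell$. Hence

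$$
\frac{\ell}{\ell+1}\le\frac{P_\ell}{Q_\ell}\le1,\qquad \gamma_\ell\le\gamma_{\ell+1},\qquad \gamma_\ell^2\le\gamma_{\ell-1}\gamma_{\ell+1}.\tag{9}
$$

Let $\psi_a=\mathbb D\mathbf E_a$ be the regular waves, where $a$ stands for $\ell$, $m$ and the polarization. The transverse electric (TE) field is $\mathbf E_a=i_\ell(r)\mathbf X_{\ell m}$, with $\mathbf X_{\ell m}$ a normalized vector spherical harmonic. The transverse magnetic (TM) field is its curl.

Continue $\psi_a$ beyond $r_0$ by the outgoing wave with the same tangential electric field. The resulting vectors $\hat\psi_a\in\mathcal H$ are mutually orthogonal. Integration by parts gives their squared norms, $\mathcal I_\ell^2(Q_\ell+P_\ell)$ for TE waves and $\mathcal I_\ell'^2(Q_\ell^{-1}+P_\ell^{-1})$ for TM waves. Bessel's inequality then states that

$$
\sum_ag_a|\hat\psi_a\rangle\langle\hat\psi_a|\le\mathbb G,\qquad g_\ell^{\rm TE}=\gamma_\ell,\qquad g_\ell^{\rm TM}=\gamma_\ell\frac{P_\ell}{Q_\ell}\ge\frac{\ell}{\ell+1}\gamma_\ell .\tag{10}
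$$

The wall enters through

$$
Y_\ell=\min_{u(r_0)=1}\int_{r_0}^\infty\left[\hat\mu^{-1}\left(u'^2+\frac{\ell(\ell+1)}{r^2}u^2\right)+\hat\varepsilon u^2\right]dr
$$

and through $Z_\ell$, defined in the same way with $\hat\varepsilon$ and $\hat\mu$ exchanged. The wall replaces the exterior admittances $P_\ell$ and $1/P_\ell$ of the two polarizations by $Y_\ell$ and $1/Z_\ell$. Matching tangential fields at $r_0$ gives the inside Mie amplitudes [9,11]. For source and detector in the cavity,

$$
\mathbb G|\mathbb T_2|\mathbb G=\sum_ab_a|\psi_a\rangle\langle\psi_a|,\qquad
b_\ell^{\rm TE}=\gamma_\ell\frac{P_\ell-Y_\ell}{Q_\ell+Y_\ell},\qquad
b_\ell^{\rm TM}=\gamma_\ell z_\ell,\qquad z_\ell\equiv\frac{Z_\ell-P_\ell}{Z_\ell+Q_\ell}.
$$

Since $0<Y_\ell\le P_\ell\le Z_\ell$ and $P_\ell\le Q_\ell$, we have $0\le b_a<\gamma_\ell$ for both polarizations.

We also need to know that a large TM amplitude forces the next one to be large. Write $1-z_\ell=(P_\ell+Q_\ell)/(Z_\ell+Q_\ell)$. The denominator increases with $\ell$. For $\ell\ge2$ we have $W_{\ell+1}\le2W_\ell$, so the numerator at most doubles. Therefore

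$$
z_{\ell+1}\ge2z_\ell-1,\qquad \ell\ge2.\tag{11}
$$

Finally, we consider translations. The regular waves have the representation

$$
\mathbf E_a(\mathbf x)=\frac1{4\pi}\int_{S^2}e^{\mathbf n\cdot\mathbf x}\,\mathbf Y_a(\mathbf n)\,d\mathbf n,
$$

where the $\mathbf Y_a$, equal to $\mathbf X_{\ell m}$ or $\mathbf n\times\mathbf X_{\ell m}$, form an orthonormal basis of tangent fields. Thus $\partial_j\psi_a=\sum_c(n_j)_{ca}\psi_c$, where $n_j$ is the Hermitian matrix of multiplication by the $j$th component of $\mathbf n$, and $\sum_jn_j^2=1$.

Let $w_{ac}$ be $|(n_j)_{ca}|^2$ summed over $j$ and over the azimuthal index of $c$. Sums weighted by $w_{ac}$ will run over multiplets. By the Wigner-Eckart theorem in the helicity basis, the weights are the squared Clebsch-Gordan coefficients $\langle\ell1;10|\ell'1\rangle^2$:

$$
w_+=\frac{\ell(\ell+2)}{(\ell+1)(2\ell+1)},\qquad w_0=\frac1{\ell(\ell+1)},\qquad w_-=\frac{\ell^2-1}{\ell(2\ell+1)}.
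$$

By parity, $w_\pm$ leads to $\ell\pm1$ with the same polarization, and $w_0$ leads to the same $\ell$ with the other polarization. The three weights add up to 1.

## IV. Interaction pressure

We return to arbitrary shapes. In this section only body 1 needs a definite class. We write

$$
f=\operatorname{Tr}\log(1-\mathbb K),\qquad \mathbb K=s_1|\mathbb T_1|^{1/2}\mathbb G\mathbb T_2\mathbb G|\mathbb T_1|^{1/2}.
$$

The continuity argument of Sec. II still gives $1-\mathbb K>0$. By Eq. (5), $s_1f$ is a nonincreasing function of $\mathbb V_2$. Replacing material of class $s_2$ by the medium, anywhere in body 2, therefore changes $sf$ by a nonnegative amount. This finite statement needs no smoothness.

For the local pressure, let the cavity be connected and bounded by a smooth surface $\Sigma$. Let the responses $\hat\varepsilon$ and $\hat\mu$ of the wall be scalar and smooth up to $\Sigma$. When the wall recedes by a small smooth amount $h(\mathbf x)\ge0$, the pressure is defined by the virtual work

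$$
\delta E_{\rm int}=-\oint_\Sigma p_{\rm int}\,h\,dS .
$$

For a sphere and constant $h$, this gives the mean pressure of [7].

Let $\phi$ be a source in body 1, and let $\Psi=(1+\mathbb G\mathbb V_2)^{-1}\mathbb G\phi$ be its field in the presence of the wall alone. Primes will refer to the receded wall. The resolvent identity gives exactly

$$
\langle\mathbb G\phi,(\mathbb T_2'-\mathbb T_2)\mathbb G\phi\rangle=-\int_{\rm layer}\Psi'^*\cdot\mathbb V_2\Psi\,d\mathbf x .
$$

In the removed layer, $\Psi$ is on the wall side of its interface, whereas $\Psi'$ is on the cavity side. The components $\mathbf E_\parallel$, $\hat\varepsilon E_\perp$, $B_\perp$ and $\mathbf B_\parallel/\hat\mu$ are continuous. To first order, the right-hand side is therefore $-\oint h\,\mathcal W[\Psi]\,dS$, with

$$
\mathcal W[\Psi]=(\hat\varepsilon-1)\left(|\mathbf E_\parallel|^2+\frac{|E_\perp|^2}{\hat\varepsilon}\right)+(1-\hat\mu)\left(|\mathbf B_\parallel|^2+\frac{|B_\perp|^2}{\hat\mu}\right),
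$$

where the fields are evaluated on the cavity side.

This is the standard formula for a shifted interface [13–15]. The passage to the limit is justified by a change of coordinates that turns the shift into a smooth perturbation of the coefficients. Regularity up to the interface then makes the one-sided values converge, uniformly for $\|\phi\|\le1$. The map from $\phi$ to the field at one point has rank at most six, so the limit holds in trace norm.

Now choose an orthonormal basis $\{o_\nu\}$, and let $\Psi_\nu$ be the field of the source $|\mathbb T_1|^{1/2}(1-\mathbb K)^{-1/2}o_\nu$. From $\delta f=-\operatorname{Tr}[(1-\mathbb K)^{-1}\delta\mathbb K]$ we obtain

$$
p_{\rm int}(\mathbf x)=-\frac{s_1}{2\pi}\int_0^\infty dk\sum_\nu\mathcal W[\Psi_\nu](\mathbf x).
$$

If the wall material at $\mathbf x$ has class $s_2$, then $s_2\mathcal W$ is a sum of squares. Hence

$$
-s\,p_{\rm int}(\mathbf x)\ge0.\tag{12}
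$$

The remaining material of the wall can belong to either class, or to neither.

Equality in Eq. (12) cannot hold on an open patch where $\hat\varepsilon\ne1$. Suppose that it did. Then $\mathbf E_\parallel$ would vanish on the patch for every electric source in some ball inside body 1. Take a nonzero smooth tangential current $\mathbf j$ on the patch, in the presence of the wall alone. By reciprocity its field would vanish in that ball, and by analyticity it would vanish throughout the cavity. Since $\mathbf E_\parallel$ is continuous across a current sheet, we would have $\oint\mathbf j\cdot\mathbf E\,dS=0$. This integral is proportional to the positive definite energy of the field of $\mathbf j$, which is a contradiction.

Thus $\operatorname{sgn}p_{\rm int}=-s$ on a dense open subset of the wall. Averaging over a sphere recovers Eq. (2).

## V. Interaction force and stability

Equation (12) does not determine the force on the inner body, since opposite sides of the wall compete. We shall obtain the force from the Laplacian of the energy.

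### A. Bodies of arbitrary shape

We displace body 1 by $\mathbf d$ and define

$$
\mathbb S=(1-s\mathbb M)^{-1/2},\qquad \mathbb A=\mathbb S\mathbb N,\qquad \mathbb A_j=\mathbb S\,\partial_j\mathbb N .
$$

Differentiating Eq. (6) twice and using $\nabla^2\mathbb N=\kappa^2\mathbb N$ gives the identity of [5],

$$
\nabla^2f=-2s\kappa^2\|\mathbb A\|_2^2-2s\sum_j\|\mathbb A_j\|_2^2-\sum_j\|\mathbb A_j\mathbb A^\dagger+\mathbb A\mathbb A_j^\dagger\|_2^2 .
$$

For $s=+1$ this is negative, which is their theorem.

For $s=-1$ we have $\mathbb A\mathbb A^\dagger=\mathbb M(1+\mathbb M)^{-1}$, so $\|\mathbb A\|^2=\|\mathbb M\|/(1+\|\mathbb M\|)$. Each term of the last sum is at most $4\|\mathbb A\|^2\|\mathbb A_j\|_2^2$. Therefore

$$
\nabla^2f\ge2\kappa^2\operatorname{Tr}\frac{\mathbb M}{1+\mathbb M}+2\,\frac{1-\|\mathbb M\|}{1+\|\mathbb M\|}\sum_j\|\mathbb A_j\|_2^2 .\tag{13}
$$

The Laplacian is strictly positive whenever $\|\mathbb M\|\le1$. By Eq. (8), this is guaranteed if

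$$
\rho\le3-2\sqrt2 ,\tag{14}
$$

which proves Eq. (3) under condition (b).

Condition (14) holds for every $\alpha$ when $\beta\ge1/2$, and for every $\beta$ when $\alpha\le2$. For nonmagnetic materials it therefore suffices that one of the two permittivities be within a factor of two of that of the fluid. The other body may then be a metal.

### B. Spherical wall with arbitrary contrast

We saw in Sec. II that $\|\mathbb M\|$ can exceed 1 for a spherical wall, so condition (a) requires a finer argument. By duality we may take $s_1=+1$ and $s_2=-1$, as in Sec. III. Body 1 is any compact body in the open ball $r<r_0$.

Define $\xi_a=\mathbb S\,\mathbb T_1^{1/2}\psi_a$ and $h_a=g_a+b_a$. Equations (7) and (10) give

$$
\sum_ah_a|\xi_a\rangle\langle\xi_a|\le\mathbb S(1+\mathbb M)\mathbb S=1.\tag{15}
$$

All the multipole sums below converge absolutely. Indeed, $\gamma_\ell\|\xi_a\|^2$ decays geometrically because body 1 does not touch the wall, while $\gamma_{\ell+1}/\gamma_\ell$ grows only polynomially.

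In the basis $\psi_a$, the displacement acts on the diagonal matrix $b$ of amplitudes as

$$
\partial_jb=n_jb+bn_j,\qquad \nabla^2b=2b+2\sum_jn_jbn_j .
$$

The last matrix is invariant under rotations and inversion. The multiplets carry inequivalent representations of $O(3)$, so it is diagonal by Schur's lemma.

Now choose real numbers $t_{ac}$, depending only on the multiplets, such that $t_{ac}+t_{ca}=b_a+b_c$. Set

$$
\mathbb C_j=\sum_{a,c}t_{ac}(n_j)_{ca}|\xi_c\rangle\langle\xi_a| .
$$

Then $\mathbb S(\partial_j\mathbb M)\mathbb S=\mathbb C_j+\mathbb C_j^\dagger$, and

$$
\nabla^2f=2\sum_a\|\xi_a\|^2\sum_cw_{ac}(b_a+b_c)-\sum_j\|\mathbb C_j+\mathbb C_j^\dagger\|_2^2 .\tag{16}
$$

By Eq. (15), the map that sends the $c$th basis vector to $\sqrt{h_c}\,\xi_c$ is a contraction. Consequently,

$$
\sum_j\|\mathbb C_j\|_2^2\le\sum_{j,c}\frac1{h_c}\Big\|\sum_at_{ac}(n_j)_{ac}\xi_a\Big\|^2=\sum_a\|\xi_a\|^2\sum_cw_{ac}\frac{t_{ac}^2}{h_c},
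$$

where the cross terms vanish, again by Schur's lemma. Using $\|\mathbb C_j+\mathbb C_j^\dagger\|_2\le2\|\mathbb C_j\|_2$, we arrive at

$$
\nabla^2f\ge2\sum_a\|\xi_a\|^2\sum_cw_{ac}\,\varphi_{ac},\qquad \varphi_{ac}\equiv b_a+b_c-\frac{2t_{ac}^2}{h_c}.\tag{17}
$$

The inner body now appears only through the nonnegative numbers $\|\xi_a\|^2$. It remains to choose $t_{ac}$ so that each inner sum is nonnegative. There are three kinds of pairs.

*Two TE multiplets.* We take $t_{ac}=b_c$. Since $b_c\le g_c$, we have $\varphi_{ac}\ge b_a\ge0$.

*A TE and a TM multiplet with the same $\ell$.* We take $t_{ac}=(b_a+b_c)/2$. Then

$$
\varphi_{ac}=\frac{(b_a+b_c)(2g_c+b_c-b_a)}{2h_c}.
$$

Because $b_a<\gamma_\ell\le2g_c$, this is nonnegative, and it is positive if $b_a>0$.

*Two TM multiplets.* We label them by $\ell$ and split the amplitude as $b_\ell=u_\ell+v_\ell$, with

$$
v_\ell=\tfrac14\gamma_\ell\max(2z_\ell-1,0).
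$$

We then take

$$
t_{\ell,\ell+1}=u_{\ell+1}+\tfrac13b_\ell,\qquad t_{\ell+1,\ell}=v_{\ell+1}+\tfrac23b_\ell .
$$

The upward term is

$$
\varphi_{\ell,\ell+1}=\left[b_{\ell+1}-\frac{2u_{\ell+1}^2}{h_{\ell+1}}\right]+b_\ell\left[1-\frac{\frac43u_{\ell+1}+\frac29b_\ell}{h_{\ell+1}}\right],
$$

and Eq. (10) gives $h_{\ell+1}\ge b_{\ell+1}+\frac23\gamma_{\ell+1}$. The second bracket is nonnegative, because $\frac43u_{\ell+1}+\frac29b_\ell\le b_{\ell+1}+\frac59\gamma_{\ell+1}$.

The first bracket is at least $b_{\ell+1}/7$. To see this, put $z=z_{\ell+1}$. It suffices that $7(u_{\ell+1}/\gamma_{\ell+1})^2\le3z^2+2z$. For $z\le\frac12$ this reads $4z^2\le2z$, and for $z\ge\frac12$ it reads $(2z-1)(10z+7)\ge0$. Hence

$$
\varphi_{\ell,\ell+1}\ge\tfrac17b_{\ell+1}.
$$

The downward term occurs only for $\ell\ge2$. The Cauchy-Schwarz inequality gives

$$
\frac{(v_\ell+\frac23b_{\ell-1})^2}{g_{\ell-1}+b_{\ell-1}}\le\frac{v_\ell^2}{g_{\ell-1}}+\frac49b_{\ell-1}.
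$$

By Eq. (11), $v_\ell\le\gamma_\ell z_{\ell+1}/4$. Using Eqs. (9) and (10) and $z_{\ell+1}<1$, we find

$$
\varphi_{\ell,\ell-1}\ge-\frac{2v_\ell^2}{g_{\ell-1}}\ge-\frac{\ell}{8(\ell-1)}\frac{\gamma_\ell^2}{\gamma_{\ell-1}}z_{\ell+1}^2\ge-\frac{\ell}{8(\ell-1)}\,b_{\ell+1}.
$$

The upward term compensates for this loss:

$$
w_+\varphi_{\ell,\ell+1}+w_-\varphi_{\ell,\ell-1}\ge\frac{(\ell+1)^2-8}{56(\ell+1)(2\ell+1)}\,b_{\ell+1}\ge0,\qquad \ell\ge2 .
$$

Every inner sum in Eq. (17) is therefore nonnegative, and it is positive when $b_a>0$. Since $\sum_ab_a\|\xi_a\|^2=\operatorname{Tr}[\mathbb M(1+\mathbb M)^{-1}]>0$, we conclude that $\nabla^2f>0$. This proves Eq. (3) under condition (a).

Now let the inner body be a radially stratified sphere of radius $r_1$. The energy depends only on $d=|\mathbf d|$, so

$$
\frac{\partial E_{\rm int}}{\partial d}=\frac1{d^2}\int_0^dt^2\,\nabla^2E_{\rm int}(t)\,dt,\qquad
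\operatorname{sgn}\frac{\partial E_{\rm int}}{\partial d}=-s\quad(0<d<r_0-r_1).\tag{18}
$$

For $s=-1$ the force is restoring everywhere, and the centre is the unique equilibrium and the global minimum. For $s=+1$ the sphere is drawn to the nearest wall.

Equation (18) also holds for any body contained in a ball of radius $r_1$, once the energy is averaged over its orientations. The reason is that this average equals the spherical mean in $\mathbf d$.

No average is needed at the centre if the body has tetrahedral or higher symmetry, as a cube does. The force then vanishes there and the Hessian equals $\frac13\nabla^2E_{\rm int}$ times the identity. The equilibrium is therefore stable exactly when $s=-1$. Under condition (14), the same holds for translations in any cavity that shares this symmetry.

### C. Consistency tests and DLP configuration

For a nonmagnetic spherical wall, $\mathcal W$ weights the radial component by $\varepsilon_M/\varepsilon_2$ and the tangential components by 1. These are the weights in the invariant imbedding equation of [7].

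For a small electrically polarizable particle at the centre, only the TM multiplet with $\ell=1$ contributes, and the last sum in Eq. (16) is negligible. There $w_+=w_0=\frac12$, so the Laplacian is proportional to $2b_1^{\rm TM}+b_2^{\rm TM}+b_1^{\rm TE}$. This is the combination in the spring constant of [9].

If body 2 is a homogeneous half-space, removing a uniform layer is the same as translating it. The monotonicity of Sec. IV then gives the DLP sign for the force on any body facing it, and in particular Eq. (1) for slabs.

## VI. Extensions

We first prove Eq. (3) under condition (c). Let the negative body be nonmagnetic and contained in a ball of radius $r_0$ that does not meet the positive body. By monotonicity, $\|\mathbb M\|$ can only increase if we fill the ball with a homogeneous material of sufficiently low permittivity.

We repeat the matching of Sec. III with inside and outside exchanged, so that $Y_\ell$ and $Z_\ell$ are now integrals over $(0,r_0)$. Outside the ball,

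$$
\mathbb G|\mathbb T_-|\mathbb G=\sum_a\lambda_ag_a|\hat\psi_a\rangle\langle\hat\psi_a|,\qquad
\lambda_\ell^{\rm TE}=\frac{Q_\ell-Y_\ell}{P_\ell+Y_\ell},\qquad
\lambda_\ell^{\rm TM}=\frac{Q_\ell^{-1}-Z_\ell^{-1}}{P_\ell^{-1}+Z_\ell^{-1}} .
$$

We have $\lambda_\ell^{\rm TM}\le P_\ell/Q_\ell\le1$. Since $\hat\mu=1$, dropping the term $\hat\varepsilon u^2$ gives $Y_\ell\ge(\ell+1)/r_0\ge Q_\ell-1$. Hence $\lambda_\ell^{\rm TE}\le1/P_\ell\le1$. Equations (7) and (10) now give $\|\mathbb M\|\le1$, and Eq. (13) applies. This covers the geometry of [7], with any outer shape, when the inner body is nonmagnetic and $\varepsilon_1<\varepsilon_M<\varepsilon_2$.

It also covers two nonmagnetic, radially stratified spheres outside each other, with centres a distance $d$ apart. The function $U(d)=-sE_{\rm int}$ is positive, tends to zero at infinity and satisfies $(d^2U')'>0$. If $U'$ were nonnegative at some point, it would be positive beyond that point, and $U$ could not tend to zero. Thus $U'<0$, and

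$$
\operatorname{sgn}F_{\rm int}=-s\tag{19}
$$

for all radii, separations and contrasts.

At temperature $T$ the energy is replaced by the free energy $k_BT\sum_{n\ge0}'f(k_n)$, where $k_n=2\pi nk_BT$. The term $n=0$ has half weight and is defined by the limit $k\to0$. It inherits the non-strict inequalities, while the other terms satisfy the strict ones. Equations (3), (12), (18) and (19) therefore hold at every temperature.

## VII. Conclusions

The DLP sign governs the energy, the local pressure on the cavity wall and, under any of conditions (a)–(c), the Laplacian of the energy. The rule for the pressure contains the main result of [7] and needs no symmetry. The rule for the Laplacian complements the Earnshaw theorem of [5] in the repulsive case. It proves that the stability found in [9] persists for spheres of any size, at any displacement and to all orders in multiple scattering.

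Our results concern the interaction energy only, and they leave out the self-stress of the wall. If the ordering of the permittivities changes with frequency, they fix the sign of each frequency's contribution but not of the total. The example in the Appendix uses nonlocal responses. We have not determined whether Eq. (3) can fail for local materials that satisfy none of conditions (a)–(c).

## Appendix: Optimality of the contrast condition

We show that for every $\alpha$ and $\beta$ that violate Eq. (14), there are bodies with $s=-1$ and a negative Laplacian. We take nonmagnetic bodies, each with a single polarizable mode:

$$
\mathbb V_1=(\alpha-1)|\mathbf F_1\rangle\langle\mathbf F_1|,\qquad \mathbb V_2=-(1-\beta)|\mathbf F_2\rangle\langle\mathbf F_2| .
$$

Here $\mathbf F_1$ and $\mathbf F_2$ are real normalized electric fields with separated supports. With $G_{ij}=\langle\mathbf F_i,\mathbb G\mathbf F_j\rangle$, we have $f=\log(1+y^2)$, where

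$$
y=G_{12}\left[\frac{(\alpha-1)(1-\beta)}{[1+(\alpha-1)G_{11}]\,[1-(1-\beta)G_{22}]}\right]^{1/2}.
$$

In the static limit $y$ is harmonic in $\mathbf d$, so

$$
\nabla^2f=\frac{2(1-y^2)\,|\nabla y|^2}{(1+y^2)^2}.
$$

In the same limit, the electric block of $\mathbb G$ is the Fourier multiplier $\mathbf q\otimes\mathbf q/q^2$. Let $\eta$ be a real, smooth, normalized function of compact support, and let $\theta=\int|\tilde\eta(\mathbf q)|^2q_x^2/q^2\,d\mathbf q$. By compressing $\eta$ along $x$, we can bring $\theta$ arbitrarily close to 1.

Let $\chi_1$ and $\chi_2$ be the indicator functions of two disjoint closed arcs of $\mathbb R/\mathbb Z$, with lengths $\sigma_1$ and $\sigma_2$. We choose

$$
\mathbf F_i\propto\chi_i(Nz)\,\eta(\mathbf x)\,\mathbf u_x .
$$

As $N\to\infty$, the nonconstant harmonics of $\chi_i$ acquire wave vectors along $z$, and the multiplier annihilates them. Hence $G_{ij}\to\theta\sqrt{\sigma_i\sigma_j}$.

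Now let $\theta\to1$, $\sigma_1\to t/(1+t)$ and $\sigma_2\to1/(1+t)$. Then $y^2$ tends to the function maximized in Eq. (8), so that bound is sharp. If Eq. (14) fails, we can therefore arrange that $y^2>1$.

The kernel of the bilinear form $\partial_xG_{12}$ does not vanish identically on the supports. An arbitrarily small change of the $\mathbf F_i$ therefore ensures that $\nabla y\ne0$, and then $\nabla^2f<0$.

Finally, we take these responses to be independent of frequency. At high temperature the Matsubara terms with $n\ge1$ are exponentially small, so the Laplacian of the free energy is negative as well. Condition (14) is thus necessary and sufficient for Eq. (3) to hold for all bodies with the given bounds $\alpha$ and $\beta$, at all temperatures, when nonlocal responses are admitted.
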